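\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\sm}{\setminus}
\newcommand{\sd}{\bigtriangleup}
\DeclareMathOperator{\rk}{rk}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{obs}[thm]{Observation}
\newtheorem{claim}[thm]{Claim}
\newtheorem{remark}[thm]{Remark}
\newtheorem*{thm*}{Theorem}
\newtheorem*{lemma*}{Lemma}

\newenvironment{cpf}
{\begin{trivlist}\item[] {\em Proof of claim.}}
{\hspace*{\stretch{1}} $\diamond$ \end{trivlist}}

\title{The splitting problem for three perfect matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a question of Arman, R\"odl, and Sales: given three disjoint perfect matchings on $2n$ vertices and integers $a_1,a_2,a_3\ge0$, is there a matching with exactly $a_i$ edges from the $i$-th one? Anastos, Fabian, M\"uyesser, and Szab\'o (2023) determined the triples for which the answer is always positive, except when $a_1+a_2+a_3=n-1$. This last case was later solved for bipartite graphs. We solve it for all graphs: the matching is guaranteed to exist if and only if some $a_i$ is even. Moreover, it exists for all such triples whenever the union of the three matchings is connected, or its components do not all have the same order divisible by four. This is a corrected form of a conjecture of Anastos et al. The proof combines a winding number argument in the plane with an extremal argument on triples of perfect matchings. Its main tool is a topological property of the exchange graph of the near-perfect matchings of a matching covered graph.
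\end{abstract}

\section{Introduction}\label{sec:intro}

Matchings with a prescribed number of edges of each color have been studied for a long time. The best known instance is the Ryser--Brualdi--Stein conjecture, proved for large $n$ by Montgomery \cite{montgomery}: if $K_{n,n}$ is decomposed into $n$ perfect matchings, then some matching of size $n-1$ has at most one edge in each of them. Arman, R\"odl, and Sales \cite[Question 1.1]{ars} asked what happens in arbitrary graphs, when $k$ disjoint perfect matchings are given and several edges are requested from each. The question is easy for $k=2$. For $k=3$, which is the subject of this paper, it reads as follows:
\begin{quote}
For which triples $a=(a_1,a_2,a_3)$ does every graph on $2n$ vertices whose edge set is partitioned into three perfect matchings $M_1,M_2,M_3$ contain a matching $M$ with $|M\cap M_i|=a_i$ for $i=1,2,3$?
\end{quote}

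We call such a graph \emph{$3$-factorized}, and we say that the edges of $M_i$ have color $i$. The \emph{color vector} $p(M)\in\Z^3$ of a matching $M$ counts its edges of each color, and $M$ is an \emph{$a$-matching} if $p(M)=a$. All our graphs are loopless but may have parallel edges; two parallel edges form a cycle of length two.

Anastos, Fabian, M\"uyesser, and Szab\'o \cite{afms} showed that, for $n\ge4$, the only triples of sum $n$ that are always attained are those with a coordinate equal to $n$. They also proved the following.

\begin{thm}\label{thm:afms}\cite[Theorem 1.2]{afms}
Every $3$-factorized graph on $2n$ vertices has an $a$-matching for every $a\in\Z^3_{\ge0}$ with $a_1+a_2+a_3\le n-2$.
\end{thm}

This leaves the triples of sum $n-1$, which correspond to \emph{near-perfect} matchings, i.e., matchings with exactly two exposed vertices. As observed in \cite{afms}, a disjoint union of copies of $K_4$ has no near-perfect $a$-matching when $a_1,a_2,a_3$ are all odd. Anastos et al.\ conjectured that no other graph fails \cite[Conjecture 1.3]{afms}. They pointed out that this would complete the answer to the above question, as every triple of sum $n-1$ with an even coordinate would then be attained. The bipartite case was proved by Boyadzhiyska, Christoph, and Szab\'o \cite{bcs}, through a delicate analysis of alternating paths.

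Our main result deals with arbitrary graphs.

\begin{thm}\label{thm:main}
Let $G$ be a $3$-factorized graph on $2n$ vertices, and let $a\in\Z^3_{\ge0}$ satisfy $a_1+a_2+a_3=n-1$. If $G$ has no $a$-matching, then all of the following hold:
\begin{enumerate}
\item[(i)] $a_1,a_2,a_3$ are odd;
\item[(ii)] $G$ is disconnected, and its components all have the same number of vertices, which is a multiple of four;
\item[(iii)] no component of $G$ is bipartite.
\end{enumerate}
\end{thm}

Part (i), together with the example of the copies of $K_4$, settles the remaining case of the question.

\begin{cor}\label{cor:even}
A triple $a\in\Z^3_{\ge0}$ of sum $n-1$ is attained in every $3$-factorized graph on $2n$ vertices if and only if at least one $a_i$ is even. In particular, if $n$ is odd then every such triple is attained.
\end{cor}

Part (iii) contains the theorem of \cite{bcs}, which our proof does not use. Part (ii) cannot be improved: for every multiple of four and every $c\ge2$, a simple parity construction gives a failing graph with $c$ components of that order (Remark \ref{rem:tight}). Thus the conjecture of \cite{afms} is not true as stated, and Theorem \ref{thm:main} determines exactly the lists of component orders for which its conclusion is guaranteed.

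The connected case of Theorem \ref{thm:main} follows from a result about arbitrary colorings. A graph is \emph{matching covered} if it is connected and each of its edges lies in a perfect matching. We write $e_1,e_2,e_3$ for the unit vectors of $\R^3$.

\begin{thm}\label{thm:covered}
Let $G$ be a matching covered graph whose edges are colored arbitrarily with three colors, and let $Q$ be the convex hull of the color vectors of its perfect matchings. If $a\in\Z^3$ satisfies $a+e_i\in Q$ for $i=1,2,3$, then $G$ has an $a$-matching.
\end{thm}

The matching in Theorem \ref{thm:covered} can be found in deterministic polynomial time (Remark \ref{rem:algorithm}).

Let us describe the idea of the proof. The color vectors of near-perfect matchings lie on a triangular lattice in a plane, and exchanging one edge for another moves the color vector by at most one step of this lattice. A closed sequence of exchanges therefore traces a closed plane curve. If $a$ is not attained, we can build such a curve that winds around $a$. On the other hand, at least six steps are needed to surround a point of the lattice. We reach a contradiction by showing that all closed sequences of exchanges are generated by short ones.

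To be precise, we define the \emph{exchange graph} $\Gamma(G)$, whose vertices are the near-perfect matchings of $G$. It has two kinds of edges.
\begin{itemize}
\item If an edge $f$ joins an exposed vertex of $M$ to a covered vertex $w$, and $g$ is the edge of $M$ at $w$, then $M$ and $M-g+f$ are adjacent. We call this edge of $\Gamma(G)$ a \emph{pivot}. Note that the relation is symmetric.
\item For every perfect matching $N$, the matchings $N-e$ with $e\in N$ are pairwise adjacent. We denote this clique by $K_N$.
\end{itemize}
A \emph{form} is a real function $\omega$ on ordered pairs of adjacent vertices of $\Gamma(G)$ such that $\omega(M,M')=-\omega(M',M)$. For a walk $W$, we write $\omega(W)$ for the sum of $\omega$ over the steps of $W$. The following lemma is proved in Section \ref{sec:potential}.

\begin{lemma}[Potential Lemma]\label{lem:potential}
Let $G$ be a matching covered graph and $\omega$ a form on $\Gamma(G)$. If $\omega(W)=0$ for every closed walk $W$ of length at most four, then $\omega(W)=0$ for every closed walk $W$.
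\end{lemma}

We end with two comments on related work.
\begin{itemize}
\item Grandoni and Zenklusen \cite{gz} and Aprile and Di Summa \cite{ads} represent the matchings along an alternating cycle by a plane curve, and then argue topologically. We use the same representation, for walks that run through many cycles. The result of \cite{ads} holds in every three-colored graph: it meets one color requirement exactly, misses a second by at most one, and loses at most three edges with respect to the rounded optimum of the linear relaxation. Theorem \ref{thm:covered} has stronger hypotheses, but it meets all three requirements exactly with a near-perfect matching.
\item Aharoni et al.\ \cite{fair} used Sperner's lemma to find an almost fair perfect matching in every three-colored $K_{n,n}$, where any two matching edges can be switched along a $4$-cycle. Our graphs may have no short cycles, and this is why we move the two exposed vertices instead. Lemma \ref{lem:potential} is similar in spirit to Maurer's homotopy theorem for the bases of a matroid \cite{maurer}.
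\end{itemize}

\paragraph{Outline} In Section \ref{sec:connected} we derive Theorem \ref{thm:covered}, and hence the connected case of Theorem \ref{thm:main}, from the Potential Lemma. Section \ref{sec:general} treats disconnected graphs and completes the proof of Theorem \ref{thm:main}. The Potential Lemma is proved in Section \ref{sec:potential}, and Section \ref{sec:final} lists some open questions.

\section{Connected graphs}\label{sec:connected}

In this section we prove Theorem \ref{thm:covered}. Let $G$, $Q$, and $a$ be as in its statement, let $2n$ be the number of vertices of $G$, and suppose by contradiction that $G$ has no $a$-matching. The point $a$ and the color vectors of all near-perfect matchings lie in the plane
\[\Pi=\{x\in\R^3:x_1+x_2+x_3=n-1\}.\]
With each closed walk in $\Gamma(G)$ we associate the closed polygonal curve in $\Pi$ that joins the color vectors of its consecutive matchings.

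\subsection{The winding number}

\begin{obs}\label{obs:winding}
The curve of every closed walk in $\Gamma(G)$ avoids $a$ and has winding number zero around $a$.
\end{obs}

\begin{proof}
If $M,M'$ are adjacent, then $p(M')-p(M)$ is zero or of the form $e_i-e_j$, so its length is at most $\sqrt2$. Both $p(M)$ and $p(M')$ are at distance at least $\sqrt2$ from $a$, as they are integer points of $\Pi$ different from $a$. Hence the segment between them avoids $a$ and is seen from $a$ under an angle of at most $\pi/3$.

Fix an orientation of $\Pi$ and let $\omega(M,M')$ be this angle, taken with its sign. For a closed walk $W$, the number $\omega(W)$ is $2\pi$ times the winding number of its curve. If $W$ has length at most four, then $|\omega(W)|\le4\pi/3$, so $\omega(W)=0$. The statement now follows from Lemma \ref{lem:potential}.
\end{proof}

\subsection{A walk around the target}

A \emph{direction} is a unit vector $\varphi\in\R^3$ with $\varphi_1+\varphi_2+\varphi_3=0$. For an edge $e$ of color $i$ we set $\varphi(e)=\varphi_i$, so that $\varphi(M):=\sum_{e\in M}\varphi(e)$ equals $\varphi\cdot p(M)$. A perfect matching is \emph{$\varphi$-optimal} if it has maximum $\varphi$-value among all perfect matchings. A near-perfect matching $M$ is \emph{$\varphi$-high} if $\varphi(M)\ge\varphi\cdot a$.

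If $N$ is $\varphi$-optimal, then $\varphi(N)\ge\varphi\cdot(a+e_i)$ for each $i$, since $a+e_i\in Q$. Therefore
\begin{equation}\label{eq:high}
\varphi(N)-\varphi(e)\ge\varphi\cdot a\quad\mbox{for every edge $e$.}
\end{equation}
In particular, all matchings in $K_N$ are $\varphi$-high. The next lemma uses the ``gasoline'' argument, which was applied to matchings by Berger et al.\ \cite{bbgs}.

\begin{lemma}\label{lem:gasoline}
If $N,N'$ are $\varphi$-optimal, then $\Gamma(G)$ contains a walk from $K_N$ to $K_{N'}$ all of whose matchings are $\varphi$-high.
\end{lemma}

\begin{proof}
Switching $N$ along a cycle of $N\sd N'$ cannot increase its $\varphi$-value, and these changes add up to zero. So each of them is zero, and we can pass from $N$ to $N'$ through $\varphi$-optimal matchings, one cycle at a time. Thus we may assume that $N\sd N'$ is a single cycle, with edges $f_1,g_1,\dots,f_L,g_L$ in cyclic order, where $f_s\in N$ and $g_s\in N'$.

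The numbers $\varphi(g_s)-\varphi(f_s)$ sum to zero. By restarting the numbering right after a position where their partial sum is smallest, we may assume that all partial sums are nonnegative. For $0\le j\le L-1$, let
\[M^{(j)}=\big(N\sm\{f_1,\dots,f_{j+1}\}\big)\cup\{g_1,\dots,g_j\}.\]
Consecutive matchings in this sequence are joined by pivots. The first is $N-f_1\in K_N$ and the last is $N'-g_L\in K_{N'}$. Finally, $\varphi(M^{(j)})\ge\varphi(N)-\varphi(f_{j+1})\ge\varphi\cdot a$ by \eqref{eq:high}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:covered}]
Since $Q$ contains the three points $a+e_i$, it is a two-dimensional polygon, lying in a plane parallel to $\Pi$. Let $N_1,\dots,N_r$ be perfect matchings whose color vectors are the vertices of $Q$ in cyclic order, with indices taken modulo $r$. Let $\varphi^t$ be the direction that is the outer normal of the side between $p(N_t)$ and $p(N_{t+1})$.

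By Lemma \ref{lem:gasoline}, there is a walk $W_t$ of $\varphi^t$-high matchings from $K_{N_t}$ to $K_{N_{t+1}}$. We join the end of $W_{t-1}$ to the start of $W_t$ by a step inside $K_{N_t}$ (a stationary one, if they coincide). This gives a closed walk, whose curve we denote by $x(s)$.

We attach a direction $\varphi(s)$ to each point of the curve. Along $W_t$ it is equal to $\varphi^t$. During the step inside $K_{N_t}$ it rotates from $\varphi^{t-1}$ to $\varphi^t$, through the directions for which $N_t$ is optimal. Then $\varphi(s)$ makes exactly one full turn, and
\[\varphi(s)\cdot(x(s)-a)\ge0\quad\mbox{for all $s$},\]
by the choice of $W_t$ and by \eqref{eq:high}. As $x(s)\ne a$, the vector $(1-\lambda)(x(s)-a)+\lambda\varphi(s)$ is nonzero for all $s$ and all $\lambda\in[0,1]$. Hence $x(s)$ winds around $a$ exactly once, contradicting Observation \ref{obs:winding}.
\end{proof}

\begin{cor}\label{cor:connected}
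A connected $3$-factorized graph on $2n$ vertices has an $a$-matching for every $a\in\Z^3_{\ge0}$ with $a_1+a_2+a_3=n-1$.
\end{cor}

\begin{proof}
The graph is matching covered, and $Q$ is the triangle with vertices $ne_1,ne_2,ne_3$. This triangle contains $a+e_i$ for each $i$.
\end{proof}

\section{Main result and proof}\label{sec:general}

A near-perfect matching of a disconnected $3$-factorized graph is perfect on all components but one. As in \cite{bcs}, we therefore look for perfect matchings that respect a budget, and leave the last component to Corollary \ref{cor:connected}. Inequalities between vectors are meant componentwise.

\begin{lemma}[Perfect matchings within a budget]\label{lem:budget}
Let $F$ be a $3$-factorized graph on $2m$ vertices, and let $b\in\Z^3_{\ge0}$ satisfy $b_1+b_2+b_3\ge2m-1$. Assume that $F$ has no perfect matching $N$ with $p(N)\le b$. Then $b_1+b_2+b_3=2m-1$, the number $m$ is even, $b_1,b_2,b_3$ are odd, and $F$ is not bipartite.
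\end{lemma}

For bipartite $F$, this is a special case of a theorem of Drisko \cite{drisko}, and it is the Reduction Lemma of \cite{bcs}. The role of the parity of $m$ agrees with a conjecture on rainbow matchings in general graphs \cite{bgs,abchs}. We will also need the parity of each $b_i$.

The proof uses the following known fact (see \cite{bogdanov}), whose short proof we include.

\begin{obs}\label{obs:k4}
A $3$-factorized graph on $2t\ge4$ vertices with only three perfect matchings is $K_4$.
\end{obs}

\begin{proof}
The edges of colors 1 and 2 form a Hamilton cycle $C$, as otherwise they contain at least four perfect matchings. If an edge of color 3 joined two vertices at odd distance on $C$, it would extend, with edges of $C$, to a fourth perfect matching. So every edge of color 3 joins vertices at even distance.

Choose an edge $xy$ of color 3 that cuts off a shortest possible arc of $C$, and let $z$ be the neighbor of $x$ on this arc. By minimality, the edge of color 3 at $z$ ends outside the arc. The four ends of these two edges alternate in parity around $C$. Hence the two edges extend, with edges of $C$, to a perfect matching. This must be the third color class, so $t=2$ and the graph is $K_4$.
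\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:budget}]
Let $M_1,M_2,M_3$ be the color classes of $F$. Throughout the proof, $\{i,j,k\}=\{1,2,3\}$. Set $d_i=m-1-b_i$. Then $d_i\ge0$, because $M_i$ exceeds the budget, and $d_1+d_2+d_3\le m-2$. We say that a perfect matching $N$ has \emph{type $i$} if
\[|N\sm M_i|=|M_i\sm N|\le d_i,\]
that is, if $N$ has more than $b_i$ edges of color $i$. By assumption, every perfect matching has at least one type. Clearly, $M_i$ has type $i$.

Choose perfect matchings $N_1,N_2,N_3$ of types $1,2,3$, respectively, maximizing
\[|N_1\cap N_2|+|N_1\cap N_3|+|N_2\cap N_3|.\]
Let $H$ be the spanning subgraph with edge set $N_1\cup N_2\cup N_3$. An edge of $H$ is \emph{private} if it lies in exactly one of the three matchings, and \emph{shared} otherwise.

\begin{claim}\label{cl:private}
A perfect matching $N$ of $H$ of type $i$ contains all private edges of $N_i$.
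\end{claim}

\begin{cpf}
Give each edge of $H$ a weight equal to the number of matchings among $N_j,N_k$ that contain it. The weights at each vertex sum to two. If the edge of $N_i$ at a vertex is shared, then its weight is at least one, so no other edge there is lighter. If it is private, then its weight is zero, and all other edges there have positive weight. Hence, if $N$ missed a private edge of $N_i$, it would be strictly heavier than $N_i$. Replacing $N_i$ with $N$ would then contradict our choice.
\end{cpf}

Let $\sigma_r$ be the number of edges that lie in exactly $r$ of $N_1,N_2,N_3$. Such an edge belongs to at least $r-1$ of the sets $N_i\sm M_i$, and therefore
\begin{equation}\label{eq:count}
\sigma_2+2\sigma_3\le\sum_{i=1}^3|N_i\sm M_i|\le d_1+d_2+d_3\le m-2.
\end{equation}
The shared edges form a matching. The vertices that it leaves exposed are those of degree three in $H$, which we call \emph{branch vertices}. Their number is $2t$, where $t=m-\sigma_2-\sigma_3\ge2$.

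Starting from a branch vertex along $N_i$, we follow a path of $H$ that alternates between private edges of $N_i$ and edges of $N_j\cap N_k$. It ends, with a private edge, at another branch vertex. We call it an \emph{$i$-path}; its length is odd. The components of $H$ without branch vertices are single edges and even cycles.

\begin{claim}\label{cl:subdivision}
$H$ is a subdivision of $K_4$, and all inequalities in \eqref{eq:count} are equalities.
\end{claim}

\begin{cpf}
Replace every $i$-path with an edge of color $i$, for each $i$. This gives a $3$-factorized graph $K$ on the $2t$ branch vertices. Every perfect matching of $K$ yields a perfect matching of $H$: take the private edges on the selected paths, the shared edges on the other paths, and any perfect matching of the remaining components. The resulting matching has some type $i$, so by Claim \ref{cl:private} the selected paths are exactly the $i$-paths. Thus $K$ has only three perfect matchings, and $K=K_4$ by Observation \ref{obs:k4}.

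Hence $\sigma_2+\sigma_3=m-2$. By \eqref{eq:count}, we obtain $\sigma_3=0$ and equality throughout. In particular, no component of $H$ is a single edge. Suppose that some component is a cycle $Z$. Then $Z$ alternates between private edges of some $N_i$ and edges of $N_j\cap N_k$. The matching $N_i\sd Z$ misses private edges of $N_i$ on $Z$, and private edges of $N_j$ and $N_k$ at the branch vertices. By Claim \ref{cl:private} it has no type, a contradiction.
\end{cpf}

As $d_1+d_2+d_3=m-2$, we have $b_1+b_2+b_3=2m-1$. Since the six paths of $H$ have odd length, $F$ is not bipartite. It remains to show that each $d_j$ is even, because then $m=d_1+d_2+d_3+2$ is even and each $b_j=m-1-d_j$ is odd.

Equality in \eqref{eq:count} implies that the private edges of $N_i$ have color $i$, that the edges of $N_j\cap N_k$ have color $j$ or $k$, and that $|N_i\sm M_i|=d_i$. So the edges of color $i$ in $H$ are precisely those of $N_i\cap M_i$. Call the edges of $F$ outside $H$ \emph{chords}. There are exactly $d_i$ chords of color $i$, and no chord is incident with a branch vertex.

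Let $\varepsilon_1,\varepsilon_2,\varepsilon_3$ be the nonzero elements of the group $\Z_2^2$. Label the four branch vertices with the elements of $\Z_2^2$ so that the labels of the ends of each $i$-path differ by $\varepsilon_i$. Any other vertex $v$ lies inside a unique path. Exactly one end of this path is at even distance from $v$ along it. We give $v$ the label of that end, and we denote by $S_v$ the subpath from that end to $v$. Write $\lambda(v)$ for the label of $v$. By construction, the labels of the ends of every edge of an $i$-path differ by $\varepsilon_i$.

\begin{claim}\label{cl:chord}
If $xy$ is a chord of color $j$, then $\lambda(x)+\lambda(y)\in\{0,\varepsilon_j\}$.
\end{claim}

\begin{cpf}
Suppose that $\lambda(x)+\lambda(y)=\varepsilon_i$ with $i\ne j$. We construct a perfect matching $N$ whose only chord is $xy$, and which misses at least two edges of $H$ of color $j$, one of color $i$, and one of color $k$. Such a matching misses more than $d_\ell$ edges of $M_\ell$ for every $\ell$. It therefore has no type, which is a contradiction.

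Let $A$ and $B$ be the branch vertices with labels $\lambda(x)$ and $\lambda(y)$, and let $C,D$ be the other two. Let $P=v_0v_1\dots v_{2r+1}$ be the $i$-path from $A=v_0$ to $B=v_{2r+1}$. Its private edges are the edges $v_{2s}v_{2s+1}$. We distinguish two cases.
\begin{enumerate}
\item Assume that $S_x$ and $S_y$ are vertex-disjoint. The matching $N_i\sd P$ leaves $A$ and $B$ exposed, and it uses the shared edges on all paths at $A$ or $B$. Switching it along $S_x$ and $S_y$ moves the exposed vertices to $x$ and $y$. Let $N$ be obtained by then adding $xy$.

The matching $N$ covers $C$ and $D$ by edges of color $i$. So it misses the edges of color $j$ and $k$ at these vertices. The two edges of color $j$ are distinct, since $C$ and $D$ are joined by an $i$-path. Moreover, $S_x$ meets $P$ in a subpath $v_0\dots v_{2s}$ and $S_y$ meets $P$ in a subpath $v_{2q+1}\dots v_{2r+1}$, possibly of length zero, with $s\le q$. Hence $N$ misses the edge $v_{2s}v_{2s+1}$, which has color $i$.

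\item Assume that $S_x$ and $S_y$ have a common vertex. Then both lie on $P$, with $x=v_{2s}$, $y=v_{2q+1}$, and $2q+1<2s$. The subpath of $P$ between $y$ and $x$ begins and ends with shared edges, so together with $xy$ it forms an $N_k$-alternating cycle. Let $N$ be obtained by switching $N_k$ along this cycle.

The matching $N$ covers all four branch vertices by edges of color $k$. So it misses at least two edges of $H$ of each of the colors $i$ and $j$. It also misses the shared edge at $x$. This edge has color $k$, because the other two edges at $x$ have colors $i$ and $j$.
\end{enumerate}
In both cases $N$ is as required.
\end{cpf}

Now fix $j$, and let $\chi:\Z_2^2\to\Z_2$ be the homomorphism with kernel $\{0,\varepsilon_j\}$. The set $N_j\sd M_j$ is a disjoint union of cycles. It consists of the $d_j$ chords of color $j$ and the $d_j$ edges of $N_j\sm M_j$. The latter are shared edges of $N_j$, so they lie on $i$-paths or $k$-paths, and $\chi\circ\lambda$ changes along each of them. By Claim \ref{cl:chord}, it does not change along the chords. Since the number of changes around a cycle is even, $d_j$ is even.
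\end{proof}

We can now prove our main result, which we recall.

\begin{thm*}[\ref{thm:main}, restated]
Let $G$ be a $3$-factorized graph on $2n$ vertices, and let $a\in\Z^3_{\ge0}$ satisfy $a_1+a_2+a_3=n-1$. If $G$ has no $a$-matching, then (i) $a_1,a_2,a_3$ are odd; (ii) $G$ is disconnected, and its components all have the same number of vertices, which is a multiple of four; (iii) no component of $G$ is bipartite.
\end{thm*}

\begin{proof}
By Corollary \ref{cor:connected}, $G$ has $c\ge2$ components. Denote them by $F_1,\dots,F_c$, and let $2m_s$ be the order of $F_s$. We number them so that $m_{c-1}$ is smallest and $m_c$ is largest. If all orders are equal and some component is bipartite, we also require that $F_{c-1}$ be bipartite.

We start with the budget $a$. For $s=1,\dots,c-1$ in turn, we try to choose a perfect matching of $F_s$ within the current budget, and we subtract its color vector from the budget. When $F_s$ is considered, the coordinates of the budget sum to $m_s+\dots+m_c-1$.

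For $s\le c-2$, this sum is at least $m_s+m_{c-1}+m_c-1\ge2m_s$, so the choice is possible by Lemma \ref{lem:budget}. If all $m_s$ are equal to the same number $m$, then the sum is at least $3m-1$, and some coordinate is at least $m$. In that case we choose a monochromatic perfect matching of $F_s$.

Let $b$ be the budget when $F_{c-1}$ is considered. Its coordinates sum to $m_{c-1}+m_c-1\ge2m_{c-1}-1$. If $F_{c-1}$ had a perfect matching within $b$, we would be left with a nonnegative vector of sum $m_c-1$. Corollary \ref{cor:connected}, applied to $F_c$, would then complete an $a$-matching of $G$. So there is no such perfect matching, and Lemma \ref{lem:budget} applies.

It follows that $m_{c-1}=m_c$, so all $m_s$ are equal to a number $m$, which is even. This proves (ii). The component $F_{c-1}$ is not bipartite, which gives (iii) by our numbering. Finally, $b_1,b_2,b_3$ are odd, and $a_i\equiv b_i\pmod m$ because the previous matchings were monochromatic. This proves (i).
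\end{proof}

\begin{remark}\label{rem:tight}\em
Condition (ii) is best possible. Let $m\ge2$ be even, and let $F$ be the simple graph on $\Z_{2m}$ whose edges of colors 1, 2, and 3 are, respectively,
\[\{2s,2s+1\},\qquad\{2s+1,2s+2\},\qquad\{4s,4s+2\}\mbox{ and }\{4s+1,4s+3\}.\]
This is the parity construction of Bar\'at, Gy\'arf\'as, and S\'ark\"ozy \cite{bgs}. Only the edges of color 3 join vertices of equal parity, so every perfect matching of $F$ has an even number of them.

Let $G$ consist of $c\ge2$ copies of $F$, and let $a=((c-1)m-1,\,m-1,\,1)$, which has sum $n-1$. An $a$-matching would be perfect on $c-1$ copies. On these copies it has no edge of color 3, since $a_3=1$, and so it is monochromatic on each of them. It cannot use color 2 there, since $a_2<m$. It would thus have at least $(c-1)m>a_1$ edges of color 1, which is impossible. For $m\ge4$, no component of $G$ is a $K_4$.
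\end{remark}

\section{The exchange graph and the Potential Lemma}\label{sec:potential}

The assumption that $G$ is matching covered enters the proof only through the next observation. It is a consequence of the classical theory of such graphs, due to Kotzig and Lov\'asz (see \cite[Chapter 5]{lp}), but a direct argument is short.

\begin{obs}\label{obs:kotzig}
Let $u$ be a vertex of a matching covered graph $G$. Then every edge has an end $v\ne u$ such that $G-u-v$ has a perfect matching.
\end{obs}

\begin{proof}
Let $D$ be the set of vertices $v\ne u$ such that $G-u-v$ has a perfect matching. Every edge at $u$ has its other end in $D$. As $G$ is connected, it suffices to prove the following: if $e=vv'$ with $v\in D$, and $e'=v'w$ is incident with neither $u$ nor $v$, then $e'$ has an end in $D$.

Let $M$ be a perfect matching of $G-u-v$, and $N$ a perfect matching of $G$ containing $e'$. Let $P$ be the path of $M\sd N$ from $v$ to $u$. If $e'$ lies on $P$, let $x$ be its end closer to $v$. Switching $M$ along the subpath from $v$ to $x$ shows that $x\in D$. Otherwise, $e'$ lies in $M$ or on a cycle of $M\sd N$. After switching $M$ along that cycle if needed, we have $e'\in M$. Then $M-e'+e$ shows that $w\in D$.
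\end{proof}

\begin{lemma*}[\ref{lem:potential}, restated]
Let $G$ be a matching covered graph and $\omega$ a form on $\Gamma(G)$. If $\omega(W)=0$ for every closed walk $W$ of length at most four, then $\omega(W)=0$ for every closed walk $W$.
\end{lemma*}

\begin{proof}
We construct a function $\theta$ on the vertices of $\Gamma(G)$ whose differences are the values of $\omega$.

Fix a perfect matching $N^*$. For a near-perfect matching $M$, the set $M\sd N^*$ consists of disjoint cycles and one path, which joins the two exposed vertices. Let $N(M)$ be the perfect matching obtained by augmenting $M$ along this path. We define the \emph{height} and the \emph{rank} of $M$ as
\[h(M)=|M\sm N^*|,\qquad\rk(M)=|N(M)\sm N^*|.\]
Thus $\rk(M)$ is the number of edges of $M$ on the cycles of $M\sd N^*$.

Let $v$ be an exposed vertex of $M$, and let $e=vz$ be the edge of $N^*$ at $v$. If $z$ is covered, we denote by $\pi_v(M)$ the result of the pivot that adds $e$. This pivot decreases the height by one. It does not change $N(M)$, and hence it preserves the rank.

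The matchings of height zero are those in $K_{N^*}$. To every other matching $M$ we assign a \emph{parent}, which is a neighbor of height $h(M)-1$.
\begin{itemize}
\item If the exposed vertices of $M$ are not joined by an edge of $N^*$, we pick one of them, say $v$, and the parent is $\pi_v(M)$.
\item Otherwise $M=N-e$, where $N=N(M)\ne N^*$ and $e\in N\cap N^*$. We pick an edge $f\in N\sm N^*$, and the parent is $N-f$.
\end{itemize}
Fix $M^0\in K_{N^*}$. Set $\theta(M^0)=0$, and $\theta(M)=\omega(M^0,M)$ for the other matchings in $K_{N^*}$. If $M$ has parent $M'$, set $\theta(M)=\theta(M')+\omega(M',M)$.

Call an edge $MM'$ of $\Gamma(G)$ \emph{good} if $\omega(M,M')=\theta(M')-\theta(M)$. Our goal is to show that all edges are good. We will repeatedly use the following rule: if $\omega(W)=0$ for a closed walk $W$, and all steps of $W$ but one are known to be good, then the remaining step is good too. By hypothesis, the rule applies to all triangles and $4$-cycles.

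The edge between a matching and its parent is good by definition, and the edges of $K_{N^*}$ are good by the rule. The lemma therefore follows, by induction on $\mu$, from the next two claims.

\begin{claim}\label{cl:pivots}
Let $\mu\ge0$. Assume that the edges of $K_N$ are good whenever $|N\sm N^*|\le\mu$. Then every pivot between matchings of rank at most $\mu$ is good.
\end{claim}

\begin{cpf}
Let $M'=M-g+f$ be such a pivot, where $f=uw$ and $g=ww'$. The exposed vertices of $M$ are $u$ and a vertex $v$, and those of $M'$ are $w'$ and $v$. We use induction on $h(M)+h(M')$. The edges $f$ and $g$ are not both in $N^*$, so by symmetry we assume $g\notin N^*$. Then $h(M')\le h(M)$.

If $\pi_v(M')$ is defined, the pivot from $M'$ to $\pi_v(M')$ is good by induction. We may assume that the same holds for $M$ and $\pi_v(M)$. Indeed, if $f\notin N^*$, then $h(M)=h(M')$ and induction applies. If $f\in N^*$, then $M'=\pi_u(M)$, and the parent of $M$ is either $M'$, in which case we are done, or $\pi_v(M)$.

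Let $e=vz$ be the edge of $N^*$ at $v$. There are four cases.
\begin{enumerate}
\item If $z\notin\{u,w,w'\}$, then $z$ is covered by the same edge in $M$ and in $M'$. So $\pi_v(M')=\pi_v(M)-g+f$, and this pivot is good by induction. We apply the rule to the $4$-cycle $M,M',\pi_v(M'),\pi_v(M)$.
\item If $z=w$, then $\pi_v(M)=\pi_v(M')=M-g+e$. We apply the rule to the triangle formed by this matching, $M$, and $M'$.
\item If $z=w'$, then $M'=N(M')-e$ and $\pi_v(M)=N(M')-f$. These two matchings are joined by an edge of $K_{N(M')}$, which is good by assumption. We apply the rule to the triangle $M,M',\pi_v(M)$.
\item If $z=u$, then $M=N(M)-e$ and $\pi_v(M')=N(M)-g$. These two matchings are joined by a good edge of $K_{N(M)}$. We apply the rule to the triangle $M,M',\pi_v(M')$.
\end{enumerate}
In all cases $MM'$ is good.
\end{cpf}

\begin{claim}\label{cl:cliques}
Let $\mu\ge1$. Assume that every pivot between matchings of rank less than $\mu$ is good. Then the edges of $K_N$ are good whenever $|N\sm N^*|=\mu$.
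\end{claim}

\begin{cpf}
For $f,g\in N$, write $f\sim g$ if $f=g$ or the edge between $N-f$ and $N-g$ is good. By the rule for triangles, this is an equivalence relation. By the definition of parent, every edge of $N\cap N^*$ is equivalent to an edge of $N\sm N^*$. So we only need to show that the edges of $N\sm N^*$, which lie on the cycles of $N\sd N^*$, are all equivalent.

Consider an $N$-alternating path $P=v_0v_1\dots v_{2t+1}$ with $t\ge1$, whose edges in $N$ are $f_s=v_{2s}v_{2s+1}$ for $0\le s\le t$. We call $P$ a \emph{link} if one of the following holds:
\begin{enumerate}
\item[(a)] $t=1$, and $P$ is part of a cycle of $N\sd N^*$;
\item[(b)] $f_0$ and $f_t$ lie on different cycles of $N\sd N^*$, and $f_1,\dots,f_{t-1}\in N^*$.
\end{enumerate}

We first show that $f_0\sim f_t$ for every link. As in \cite{bcs}, we slide the two exposed vertices along $P$. For $0\le i\le j\le t$, let $M_{i,j}$ be the symmetric difference of $N$ and the subpath of $P$ from $v_{2i}$ to $v_{2j+1}$. This is a near-perfect matching, and $M_{i,i}=N-f_i$. Changing one index by one is a pivot. Let $W$ be the closed walk
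\[M_{0,0},\,M_{0,1},\,\dots,\,M_{0,t},\,M_{1,t},\,\dots,\,M_{t,t},\,M_{0,0}.\]
It is the boundary of a triangular grid. More precisely, as a sum of oriented edges, $W$ is the sum of
\begin{itemize}
\item the $4$-cycles $M_{i,j},M_{i,j+1},M_{i+1,j+1},M_{i+1,j}$ for $0\le i<j<t$;
\item the triangles $M_{i,i},M_{i,i+1},M_{i+1,i+1}$ for $0\le i<t$;
\item the closed walk $M_{0,0},M_{1,1},\dots,M_{t,t},M_{0,0}$.
\end{itemize}
The last walk lies in the clique $K_N$, so $\omega$ vanishes on it as well. Hence $\omega(W)=0$.

Next, let $M$ be a matching on $W$. It is obtained by switching $N$ along a subpath of $P$ that contains $f_0$ or $f_t$. In case (a), this turns the cycle of $N\sd N^*$ containing $P$ into a path. In case (b), it opens the cycle containing $f_0$, or the one containing $f_t$, or both. The resulting paths are then extended, or joined to each other, through vertices that lie on no cycle of $N\sd N^*$. In both cases, the cycles of $M\sd N^*$ form a proper subfamily of the cycles of $N\sd N^*$, and thus $\rk(M)<\mu$. By assumption, all pivots on $W$ are good. By the rule, so is the last step of $W$, which means that $f_0\sim f_t$.

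Links of kind (a) show that the edges of $N$ on any one cycle of $N\sd N^*$ are equivalent. Suppose that $N\sm N^*$ meets more than one equivalence class. Let $X$ be the set of vertices of the cycles in one class, and $Y$ the set of vertices of all the other cycles. Take $u\in X$, and apply Observation \ref{obs:kotzig} to an edge with both ends in $Y$. We obtain $v\in Y$ and a perfect matching $M$ of $G-u-v$. Then $M\sd N$ contains an $N$-alternating path from $u$ to $v$.

This path has a subpath from $X$ to $Y$ with no inner vertex in $X\cup Y$. No edge of $N$ leaves $X$ or $Y$. Hence the first and last edges of the subpath are not in $N$, and its edges in $N$ lie outside $X\cup Y$, so they belong to $N^*$. By adding the edge of $N$ at each of its two ends, we obtain a link of kind (b) between inequivalent edges, a contradiction.
\end{cpf}

Hence all edges of $\Gamma(G)$ are good, and $\omega$ sums to zero along every closed walk.
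\end{proof}

\begin{remark}\label{rem:algorithm}\em
The proof of Theorem \ref{thm:covered} gives a deterministic polynomial-time algorithm. We follow the argument and stop as soon as any matching that we handle has color vector $a$. To avoid angles, let $\omega$ count signed crossings with a fixed half-line of $\Pi$ that starts at $a$ and meets no other possible color vector. Then $\omega(W)$ is the winding number of the curve of $W$.

Each value of $\theta$ is computed by following at most $n$ parents, so we can test whether an edge is good. The polygon $Q$ has $O(n)$ vertices, which can be found by computing maximum-weight perfect matchings. The closed walk of Section \ref{sec:connected} thus has polynomial length. Its winding number is nonzero, so one of its edges is not good.

Given such an edge, the proof of Claim \ref{cl:pivots} or Claim \ref{cl:cliques} produces in polynomial time another edge that is not good and comes earlier in the induction. (Finding a link of kind (b) takes at most two perfect matching computations.) The induction has $O(n^2)$ stages, and the edges of $K_{N^*}$ are good. So the algorithm must meet an $a$-matching after $O(n^2)$ rounds.
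\end{remark}

\section{Open questions and possible extensions}\label{sec:final}

Theorem \ref{thm:main} determines the triples that are always attained, and the lists of component orders for which all triples of sum $n-1$ are attained. It does not describe the individual graphs that fail. By Claim \ref{cl:subdivision}, a component that exceeds a budget of sum $2m-1$ has a spanning subdivision of $K_4$ with six odd paths, and Claim \ref{cl:chord} restricts its other edges. It would be interesting to turn these conditions into a characterization.

The main open problem concerns more colors. Anastos et al.\ \cite[Conjecture 1.4]{afms} conjecture that, in a bipartite graph with any number of disjoint perfect matchings, every vector of multiplicities of sum $n-1$ is attained. This would imply the Ryser--Brualdi--Stein conjecture. Our argument does not reach four colors: the two exposed vertices give two degrees of freedom, while the color vectors then range over a three-dimensional space.

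A more accessible question is whether the Potential Lemma has an analogue in higher dimension, for matchings with $2d$ exposed vertices. In particular, does a connected graph that is the union of $2d+1$ disjoint perfect matchings attain every vector of multiplicities of sum $n-d$? Corollary \ref{cor:connected} is the case $d=1$.

\begin{thebibliography}{99}

\bibitem{montgomery}
R.~Montgomery. A proof of the Ryser--Brualdi--Stein conjecture for large even $n$. arXiv:2310.19779, 2023.

\bibitem{ars}
A.~Arman, V.~R\"odl, and M.~T.~Sales. Colourful matchings. \emph{SIAM Journal on Discrete Mathematics} 37, 2023. arXiv:2102.09633.

\bibitem{afms}
M.~Anastos, D.~Fabian, A.~M\"uyesser, and T.~Szab\'o. Splitting matchings and the Ryser--Brualdi--Stein conjecture for multisets. \emph{Electronic Journal of Combinatorics} 30(3), 2023. Statement numbers refer to arXiv:2212.03100.

\bibitem{bcs}
S.~Boyadzhiyska, M.~Christoph, and T.~Szab\'o. Almost-perfect colorful matchings in three-edge-colored bipartite graphs. arXiv:2504.15167, 2025.

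\bibitem{gz}
F.~Grandoni and R.~Zenklusen. Approximation schemes for multi-budgeted independence systems. In \emph{European Symposium on Algorithms}, pages 536--548, 2010.

\bibitem{ads}
M.~Aprile and M.~Di~Summa. The red-blue-yellow matching problem. arXiv:2603.18754, 2026.

\bibitem{fair}
R.~Aharoni, N.~Alon, E.~Berger, M.~Chudnovsky, D.~Kotlar, M.~Loebl, and R.~Ziv. Fair representation by independent sets. In \emph{A Journey Through Discrete Mathematics}, pages 31--58. Springer, 2017.

\bibitem{maurer}
S.~B.~Maurer. Matroid basis graphs. I. \emph{Journal of Combinatorial Theory, Series B} 14:216--240, 1973.

\bibitem{bbgs}
A.~Berger, V.~Bonifaci, F.~Grandoni, and G.~Sch\"afer. Budgeted matching and budgeted matroid intersection via the gasoline puzzle. \emph{Mathematical Programming} 128:355--372, 2011.

\bibitem{drisko}
A.~A.~Drisko. Transversals in row-Latin rectangles. \emph{Journal of Combinatorial Theory, Series A} 84:181--195, 1998.

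\bibitem{bgs}
J.~Bar\'at, A.~Gy\'arf\'as, and G.~N.~S\'ark\"ozy. Rainbow matchings in bipartite multigraphs. \emph{Periodica Mathematica Hungarica} 74:108--111, 2017.

\bibitem{abchs}
R.~Aharoni, E.~Berger, M.~Chudnovsky, D.~Howard, and P.~Seymour. Large rainbow matchings in general graphs. \emph{European Journal of Combinatorics} 79:222--227, 2019.

\bibitem{bogdanov}
I.~Bogdanov. Answer to ``Graphs with only disjoint perfect matchings''. MathOverflow, 2017.

\bibitem{lp}
L.~Lov\'asz and M.~D.~Plummer. \emph{Matching Theory}. North-Holland, 1986.

\end{thebibliography}

\end{document}
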